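\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbJ}{\mathbb{J}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\sfw}{\mathsf{w}}
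\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\GRT}{\mathrm{GRT}_1}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\fps}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{span}
\begin{document}
\title{Bounds of Broadhurst--Kreimer type for ordinary and finite multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Broadhurst--Kreimer conjecture predicts how cusp forms lower the dimensions of spaces of multiple zeta values of bounded depth.
We prove an upper bound of the predicted shape in all weights and all depths, both for ordinary and for finite multiple zeta values.
It accounts for a proportion $2\sqrt6-4-o(1)$, about $89.9\%$, of the cusp forms of weight $k$ as $k\to\infty$.
The conjectured bound, which accounts for all cusp forms, is not obtained.
The proof uses the linear independence of periods of cusp forms to select period polynomial relations whose leading words do not overlap.
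\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
By an \emph{index} we mean a tuple $\bk=(k_1,\dots,k_r)$ of positive integers.
It has \emph{weight} $\lvert\bk\rvert\coloneqq k_1+\cdots+k_r$ and \emph{depth} $\dep(\bk)\coloneqq r$, and it is \emph{admissible} if $k_r\geq2$.
Put $\calA\coloneqq(\prod_p\bbZ/p\bbZ)/(\bigoplus_p\bbZ/p\bbZ)$, where $p$ runs over the primes.
The \emph{multiple zeta value} of an admissible index and the \emph{finite multiple zeta value} of an arbitrary index are
\[
\zeta(\bk)\coloneqq\sum_{0<n_1<\cdots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}},\qquad
\zeta^{}_{\calA}(\bk)\coloneqq\Biggl(\sum_{0<n_1<\cdots<n_r<p}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}\bmod p\Biggr)_p\in\calA.
\]
Let $\calZ_k$ and $\calZ_{\calA,k}$ be their $\bbQ$-spans in weight $k$.
The conjectured upper bound for $\dim_{\bbQ}\calZ_k$ is a theorem of Terasoma \cite{Terasoma} and Deligne--Goncharov \cite{DG}.
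The one for $\dim_{\bbQ}\calZ_{\calA,k}$ was announced by Akagi, Hirose, and Yasuda, and Seki \cite{Seki} recently proved that Zhao's conjectural basis spans $\calZ_{\calA,k}$.

These results concern the weight alone.
To take the depth into account, for $k\geq1$ and $d\geq0$ we set
\begin{align*}
\calD_d\calZ_k&\coloneqq\Span_{\bbQ}\{\zeta(\bk):\bk\text{ is admissible},\ \lvert\bk\rvert=k,\ \dep(\bk)\leq d\},\\
\calD_d\calZ_{\calA,k}&\coloneqq\Span_{\bbQ}\{\zeta^{}_{\calA}(\bk):\lvert\bk\rvert=k,\ \dep(\bk)\leq d+1\}.
\end{align*}
The shift in the second line is the one in the Kaneko--Zagier conjecture \cite{KanekoZagier}.
Let $s_k$ be the dimension of the space $S_k$ of cusp forms of weight $k$ for $\mathrm{SL}_2(\bbZ)$, and put
\[
E\coloneqq\frac{X^2}{1-X^2},\qquad O\coloneqq\frac{X^3}{1-X^2},\qquad
S\coloneqq\sum_ks_kX^k=\frac{X^{12}}{(1-X^4)(1-X^6)}.
\]
\begin{conjecture}[Broadhurst--Kreimer \cite{BK}]\label{conj:BK}
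For $k,r\geq1$, the dimension of $\calD_r\calZ_k/\calD_{r-1}\calZ_k$ is the coefficient of $X^kY^r$ in
\[
\frac{1+EY}{1-OY+SY^2-SY^4}.
\]
\end{conjecture}
In view of the Kaneko--Zagier conjecture, one expects the same formula for finite multiple zeta values, with the numerator replaced by $1$.
The predicted upper bounds in depths $2$ and $3$ go back to Zagier and Goncharov; see \cite{Goncharov,IKZ,BrownDepth}.

We prove upper bounds in every depth, at the cost of replacing $S$ by a smaller series.
Let $\bbO\coloneqq\{3,5,7,\dots\}$.
For a subset $L\subset\bbO$, define
\begin{align*}
p_k(L)&\coloneqq\#\{(a,b)\in L\times L: a<b,\ a+b=k\},\\
q_k(L)&\coloneqq\#\{(a,b)\in L\times(\bbO\setminus L): a+b=k\},\\
s_k(L)&\coloneqq\max\bigl\{0,\ \min\{s_k-p_k(L),\,q_k(L)\}\bigr\},
\end{align*}
and put $S_L\coloneqq\sum_ks_k(L)X^k$.
Define integers $b^L_{k,r}$ and $d^L_{k,r}$ by
\[
\sum_{k,r\geq0}b^L_{k,r}X^kY^r=\frac{1}{1-OY+S_LY^2-S_LY^4},\qquad
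\sum_{k,r\geq0}d^L_{k,r}X^kY^r=\frac{1+EY}{1-OY+S_LY^2-S_LY^4}.
\]
\begin{maintheorem}\label{thm:A}
For every $L\subset\bbO$ and all $k\geq1$ and $d\geq0$, we have
\[
\dim_{\bbQ}\calD_d\calZ_k\leq\sum_{r=0}^dd^L_{k,r}.
\]
\end{maintheorem}
\begin{maintheorem}\label{thm:B}
For every $L\subset\bbO$ and all $k\geq1$ and $d\geq0$, we have
\[
\dim_{\bbQ}\calD_d\calZ_{\calA,k}\leq\sum_{r=0}^db^L_{k,r}.
\]
\end{maintheorem}
The choice $L=\varnothing$ gives bounds that ignore cusp forms.
A suitable $L$ accounts for most cusp forms in every large weight.
\begin{maintheorem}\label{thm:C}
There is a subset $L\subset\bbO$ such that
\[
s_k(L)=(2\sqrt6-4)\,s_k+\mathcal{O}\bigl(\sqrt{k\log k}\bigr)\qquad(k\to\infty).
\]
\end{maintheorem}
Here $2\sqrt6-4=0.8989\ldots$, and $s_k=k/12+\mathcal{O}(1)$ for even $k$.
We stress that these results fall short of the upper bound predicted by Conjecture~\ref{conj:BK}, which is Theorem~\ref{thm:A} with $S$ in place of $S_L$.
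Remark~\ref{rem:gap} describes what is missing.

\subsection{A basis adapted to the period polynomial relations}
Let $\calT\coloneqq\bbQ\langle f_a:a\in\bbO\rangle$ be the free associative algebra in which $f_a$ has weight $a$, and let $\calT_k$ be its part of weight $k$.
For even $k$, let $\calP_k\subset\calT_k$ consist of the elements
\[
\rho=\sum_{a,b\in\bbO,\ a+b=k}c_{a,b}(\rho)f_af_b
\]
for which the polynomial $P_\rho(x,y)\coloneqq\sum c_{a,b}(\rho)x^{a-1}y^{b-1}$ satisfies
\begin{equation}\label{eq:period}
P_\rho(x,y)+P_\rho(y,x)=0,\qquad P_\rho(x,y)+P_\rho(y,x+y)+P_\rho(x+y,x)=0.
\end{equation}
The $P_\rho$ are the \emph{restricted even period polynomials} of weight $k$.
Put $\calP\coloneqq\bigoplus_k\calP_k$.
Assign the value $1$ to each $f_a$ and the value $4$ to each element of $\calP$.
Let $F^r\calT_k$ be the span of the products of such factors that have weight $k$ and total value at least $r$.
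Theorems~\ref{thm:A} and~\ref{thm:B} both come from the following statement.
\begin{maintheorem}\label{thm:D}
For every $L\subset\bbO$ and all $k,d\geq0$, we have
\[
\dim_{\bbQ}(\calT_k/F^{d+1}\calT_k)\leq\sum_{r=0}^db^L_{k,r}.
\]
\end{maintheorem}
The idea of filtering $\calT$ by means of period polynomials is due to Carr, Gangl, and Schneps \cite{CGS}.
They recover the Broadhurst--Kreimer series under the conjecture that a certain lattice of subspaces is distributive.
Enriquez and Lochak \cite{EL} related Brown's homological form \cite{BrownDepth} of Conjecture~\ref{conj:BK} to the Koszul property of $\calT/(\calP)$.
Theorem~\ref{thm:D} requires neither hypothesis.

Its proof has two ingredients, both taken from earlier work.
The first is a recent theorem of Wang \cite{Wang} on Chebyshev systems, which allows one to prescribe any $s_k$ of the coefficients $c_{a,b}(\rho)$ with $a<b$.
The second is Anick's observation \cite{Anick} that relations with non-overlapping leading words are as independent as possible.
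We apply it after splitting the generators into two classes, as in Labute's criterion for mild groups \cite{Labute}.
Wang's theorem is what allows us to impose this form on a large subspace of $\calP$.

\section{The Ihara action and associators}
This section shows that $F^r\calT$ raises the depth by at least $r$ when it acts on noncommutative power series.
Our conventions for words and associators are those of \cite[Section~2]{Seki}.

\subsection{The Ihara action}
Let $\calH\coloneqq\bbQ\langle e_0,e_1\rangle$ and $e_\infty\coloneqq-e_0-e_1$.
The \emph{depth} of a word is its number of letters $e_1$, and $\calH^{\geq r}$ denotes the span of the words of depth at least $r$.
We write $[w]G$ for the coefficient of $w$ in $G$ and $\overleftarrow{w}$ for the reversal of $w$.
For an index $\bk$, put $\sfw(\bk)\coloneqq e_1e_0^{k_1-1}\cdots e_1e_0^{k_r-1}$.

For a Lie polynomial $\psi\in\calH$, let $D_\psi$ be the derivation with $D_\psi(e_0)=0$ and $D_\psi(e_1)=[e_1,\psi]$, and put $I_\psi(G)\coloneqq\psi G+D_\psi(G)$.
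The \emph{Ihara bracket} $\{\psi,\chi\}\coloneqq I_\psi(\chi)-I_\chi(\psi)$ satisfies
\begin{equation}\label{eq:rep}
[I_\psi,I_\chi]=I_{\{\psi,\chi\}},\qquad[D_\psi,D_\chi]=D_{\{\psi,\chi\}}.
\end{equation}
If $\psi\in\calH^{\geq r}$, then $I_\psi$ and $D_\psi$ map $\calH^{\geq j}$ into $\calH^{\geq j+r}$.

Let $\grt\subset\calH$ be the graded Grothendieck--Teichm\"uller Lie algebra.
By \cite[Section~5]{Drinfeld}, it consists of Lie polynomials with no terms of length less than $3$, it is closed under the Ihara bracket, and each $\psi\in\grt$ satisfies
\begin{gather}
\psi(e_0,e_1)=\psi(e_\infty,e_1)+\psi(e_0,e_\infty),\label{eq:hexagon}\\
[e_1,\psi(e_0,e_1)]+[e_\infty,\psi(e_0,e_\infty)]=0.\label{eq:special}
\end{gather}
\begin{theorem}[OpenAI \cite{OpenAI}; see also \cite{Willwacher,Hirose}]\label{thm:DD}
The Lie algebra $\grt$ is generated by elements $\sigma_a$ $(a\in\bbO)$, where $\sigma_a$ is homogeneous of length $a$ and
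$\sigma_a\equiv\ad(e_0)^{a-1}(e_1)\pmod{\calH^{\geq2}}$.
\end{theorem}
Fix such generators.
The assignments $f_a\mapsto I_{\sigma_a}$ and $f_a\mapsto D_{\sigma_a}$ define two actions of $\calT$ on $\calH$, which we denote by $u\cdot G$ and $u\star G$, respectively.

\subsection{Associators}
Let $K$ be a field of characteristic $0$.
Every $\Phi\in\GRT(K)$ equals $\exp(I_\psi)(1)$ for some $\psi$ in the completion of $\grt\otimes K$.
The Ihara product is then $\Phi\circ G=\exp(I_\psi)(G)$, and $\Phi^{-1}e_1\Phi=\exp(D_\psi)(e_1)$.
By Theorem~\ref{thm:DD} and \eqref{eq:rep}, there are therefore elements $u_m\in\calT_m\otimes K$ such that
\begin{equation}\label{eq:u}
\Phi\circ G=\sum_{m\geq0}u_m\cdot G\quad\text{for all }G\in K\fps{e_0,e_1},\qquad
\Phi^{-1}e_1\Phi=\sum_{m\geq0}u_m\star e_1.
\end{equation}
We shall apply this to the elements $\Phi$ provided by the next two theorems.
\begin{theorem}[Drinfel'd {\cite[Section~5]{Drinfeld}}; see also \cite{BarNatan}]\label{thm:real}
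There exist $\Phi\in\GRT(\bbC)$ and a rational associator $\tau=\sum_{n\geq0}\tau_{2n}$, with $\tau_{2n}\in\calH$ homogeneous of length $2n$, such that for every admissible index $\bk$,
\[
(-1)^{\dep(\bk)}\zeta(\bk)=[\overleftarrow{\sfw(\bk)}]\bigl(\Phi\circ\tau(2\pi ie_0,2\pi ie_1)\bigr).
\]
\end{theorem}
This combines the existence of an even rational associator with the transitivity of $\GRT(\bbC)$ on associators with parameter $2\pi i$.
Since $\tau$ is group-like without linear terms, we have $\tau(e_0,0)=1$.
Hence $\tau_0=1$ and $\tau_{2n}\in\calH^{\geq1}$ for $n\geq1$.
\begin{theorem}[{see \cite[Sections~2.2 and~5.1]{Seki}}]\label{thm:padic}
For each prime $p$, Deligne's $p$-adic associator $\Phi_p$ belongs to $\GRT(\bbQ_p)$.
If $\bk$ is an index and $p>\lvert\bk\rvert+1$, then $[\sfw(\bk)e_1](\Phi_p^{-1}e_1\Phi_p)\in\bbZ_p$ and
\[
(-1)^{\lvert\bk\rvert+\dep(\bk)}[\sfw(\bk)e_1](\Phi_p^{-1}e_1\Phi_p)\equiv\sum_{0<n_1<\cdots<n_r<p}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}\pmod{p\bbZ_p}.
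\]
\end{theorem}
The first assertion is due to \"Unver.
The second rests on work of Chatzistamatiou, Akagi--Hirose--Yasuda, and Jarossay.

\subsection{Depth estimates}
The next two lemmas are known; see \cite{Ihara,Schneps,BrownDepth}.
The second contains the relations of Ihara and Takao.
We give proofs in our conventions.
\begin{lemma}\label{lem:parity}
Let $\psi\in\grt\cap\calH^{\geq r}$ be homogeneous of length $n$.
Then $D_\psi(e_1)\in[e_0,\calH]+\calH^{\geq r+2}$.
If $n-r$ is odd, then $\psi\in\calH^{\geq r+1}$.
\end{lemma}
\begin{proof}
Put $\chi\coloneqq\psi(e_0,e_\infty)$.
This is a Lie polynomial without linear terms, so $\chi\in\calH^{\geq1}$.
By \eqref{eq:special},
\[
[e_0,\chi]+[e_1,\chi]=[e_1,\psi]\in\calH^{\geq r+1}.
\]
The map $\ad(e_0)$ preserves the depth and is injective on $\calH^{\geq1}$.
Considering the part of $\chi$ of lowest depth, we conclude that $\chi\in\calH^{\geq r+1}$.
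The displayed identity now gives the first assertion.

Modulo $\calH^{\geq r+1}$ we have $\psi(e_\infty,e_1)\equiv(-1)^{n-r}\psi$ and $\chi\equiv0$.
Thus \eqref{eq:hexagon} reads $\psi\equiv(-1)^{n-r}\psi$, which gives the second assertion.
\end{proof}
\begin{lemma}\label{lem:IT}
For $\rho\in\calP_k$, the element $\varepsilon_\rho\coloneqq\rho\cdot1$ belongs to $\grt\cap\calH^{\geq4}$.
Moreover, $\rho\cdot G=I_{\varepsilon_\rho}(G)$ and $\rho\star G=D_{\varepsilon_\rho}(G)$ for all $G\in\calH$.
\end{lemma}
\begin{proof}
By antisymmetry, $\rho=\frac12\sum c_{a,b}(\rho)[f_a,f_b]$.
Hence $\varepsilon_\rho=\frac12\sum c_{a,b}(\rho)\{\sigma_a,\sigma_b\}\in\grt\cap\calH^{\geq2}$, and the last two formulas follow from \eqref{eq:rep}.

Represent $e_0^{i}e_1e_0^{j}e_1e_0^{l}$ by the monomial $y_0^iy_1^jy_2^l$, and put $x=y_0-y_1$ and $y=y_1-y_2$.
Write $\overline{\sigma}_a=\ad(e_0)^{a-1}(e_1)$.
The part of depth $2$ of $I_{\sigma_a}(\sigma_b)$ is $\overline{\sigma}_a\overline{\sigma}_b+\ad(e_0)^{b-1}([e_1,\overline{\sigma}_a])$, which is represented by
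\[
x^{a-1}y^{b-1}+(x+y)^{b-1}(y^{a-1}-x^{a-1}).
\]
Since $\varepsilon_\rho=\sum c_{a,b}(\rho)I_{\sigma_a}(\sigma_b)$, its part of depth $2$ is represented by
\[
P_\rho(x,y)+P_\rho(y,x+y)-P_\rho(x,x+y).
\]
This vanishes by \eqref{eq:period}, so $\varepsilon_\rho\in\calH^{\geq3}$.
As $k-3$ is odd, Lemma~\ref{lem:parity} gives $\varepsilon_\rho\in\calH^{\geq4}$.
\end{proof}
\begin{proposition}\label{prop:depth}
Let $u\in F^r\calT_k$.
Then $u\cdot\calH^{\geq j}\subset\calH^{\geq j+r}$ for every $j\geq0$.
If $k\geq1$, then also $u\star e_1\in[e_0,\calH]+\calH^{\geq r+2}$.
\end{proposition}
\begin{proof}
We may assume that $u$ is a product of $m$ homogeneous factors, each of which is some $f_a$ or lies in $\calP$, with values $r_1,\dots,r_m$ of sum at least $r$.
By Lemma~\ref{lem:IT}, the two actions of $u$ are $I_{\psi_1}\cdots I_{\psi_m}$ and $D_{\psi_1}\cdots D_{\psi_m}$, where $\psi_i\in\grt\cap\calH^{\geq r_i}$ is homogeneous.
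This proves the first assertion.

If $k\geq1$, then $m\geq1$, and Lemma~\ref{lem:parity} gives $D_{\psi_m}(e_1)\in[e_0,\calH]+\calH^{\geq r_m+2}$.
Each remaining $D_{\psi_i}$ raises the depth by at least $r_i$, and it preserves $[e_0,\calH]$ because it annihilates $e_0$.
\end{proof}

\section{Coefficients of period polynomials}
We first recall the independence of periods, and then use it to construct a subspace of $\calP_k$ for each $L$.

\subsection{Independence of periods}
For $f\in S_k$, put $\Lambda(f,b)\coloneqq\int_0^\infty f(it)t^{b-1}\,dt$.
We need the following case of Wang's results, and include a proof for completeness.
\begin{theorem}[Wang \cite{Wang}]\label{thm:Wang}
If $f\in S_k$ and $\Lambda(f,b)=0$ for $s_k$ distinct real numbers $b>k/2$, then $f=0$.
\end{theorem}
\begin{proof}
Suppose that $f\neq0$, and write $s=s_k$.
The space $S_k$ has a basis of forms with real Fourier coefficients, and for such forms $\Lambda(f,b)$ is real.
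We may therefore assume that $f$ has real Fourier coefficients.
Then
\[
f=E_4^\alpha E_6^\beta\Delta^sQ(j),
\]
where $4\alpha+6\beta=k-12s$ and $Q$ is a nonzero real polynomial of degree less than $s$.
For $t>1$, the values $E_4(it)$, $E_6(it)$, and $\Delta(it)$ are positive, and $j(it)$ is strictly increasing.
Hence $g(v)\coloneqq e^{kv/2}f(ie^v)$ changes sign at only $m\leq s-1$ points $v_1,\dots,v_m$ of $(0,\infty)$.

By modularity, $g(-v)=(-1)^{k/2}g(v)$.
Let $\kappa=\cosh$ if $k/2$ is even and $\kappa=\sinh$ otherwise.
Then
\[
\Lambda(f,k/2+\lambda)=2\int_0^\infty g(v)\kappa(\lambda v)\,dv.
\]
By assumption, this vanishes for $m+1$ distinct positive numbers $\lambda_0,\dots,\lambda_m$.
Choose a nonzero real linear combination $h(v)=\sum_{l=0}^m\gamma_l\kappa(\lambda_lv)$ that vanishes at $v_1,\dots,v_m$.
Then $\int_0^\infty gh\,dv=0$.

The function $h$ is a combination of $2m+2$ distinct real exponentials.
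By Rolle's theorem it has at most $2m+1$ real zeros, counted with multiplicity.
Since $h$ is even or odd, at most $m$ of them are positive.
Thus $v_1,\dots,v_m$ are its only positive zeros, and they are simple.
It follows that $gh$ does not change sign on $(0,\infty)$ and is not identically zero.
Its integral is then nonzero, a contradiction.
\end{proof}
\begin{corollary}\label{cor:uniform}
Let $k$ be even.
Any $n\leq s_k$ of the linear forms $c_{a,b}$, where $a,b\in\bbO$, $a<b$, and $a+b=k$, are linearly independent on $\calP_k$.
\end{corollary}
\begin{proof}
For $f\in S_k$, take the part of $\int_0^{i\infty}f(z)(x-zy)^{k-2}\,dz$ that is even in each variable, and delete the terms in $x^{k-2}$ and $y^{k-2}$.
By the Eichler--Shimura theorem \cite[Section~1]{KohnenZagier}, the result is $P_\rho$ for some $\rho\in\calP_k\otimes\bbC$, and $f\mapsto\rho$ is an isomorphism $S_k\to\calP_k\otimes\bbC$.
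Expanding the integral gives
\[
c_{a,b}(\rho)=i^b\binom{k-2}{b-1}\Lambda(f,b).
\]
If $a<b$, then $b>k/2$.
By Theorem~\ref{thm:Wang}, any $s_k$ of the forms $\Lambda(\,\cdot\,,b)$ with real $b>k/2$ are a basis of the dual of $S_k$.
Hence any $n\leq s_k$ of them are linearly independent.
\end{proof}

\subsection{Relations with non-overlapping leading words}
Fix $L\subset\bbO$.
Choose a total order $\succ$ on $\bbO$ in which every element of $L$ exceeds every element of $\bbO\setminus L$.
Order the words of $\calT$ of a given weight and length lexicographically from the left.
The \emph{leading word} of a nonzero element of a given weight and length is the largest word occurring in it.
\begin{proposition}\label{prop:J}
For every even $k$, there is a set
\[
\bbJ_k\subset\{(a,b)\in L\times(\bbO\setminus L):a+b=k\}
\]
with $\#\bbJ_k=s_k(L)$ and the following property.
For each $(a,b)\in\bbJ_k$, some $\rho_{a,b}\in\calP_k$ has leading word $f_af_b$, with coefficient $1$.
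\end{proposition}
\begin{proof}
Put $t\coloneqq s_k(L)$.
We may assume that $t>0$, so that $t\leq q_k(L)$ and $p_k(L)+t\leq s_k$.
Choose $t$ pairs $(a_i,b_i)\in L\times(\bbO\setminus L)$ with $a_i+b_i=k$.
These pairs, together with the $p_k(L)$ pairs $a<b$ in $L$ with $a+b=k$, are distinct as unordered pairs.
Since $c_{b,a}=-c_{a,b}$, Corollary~\ref{cor:uniform} provides $\rho_1,\dots,\rho_t\in\calP_k$ such that
\[
c_{a,b}(\rho_j)=0\quad\text{for all }a,b\in L,\qquad c_{a_i,b_i}(\rho_j)=\delta_{i,j}.
\]

Let $\rho$ be a nonzero element of their span.
It contains a word $f_{a_i}f_{b_i}$, so its leading word $f_af_b$ has $a\in L$.
It contains no word with both indices in $L$, so $b\notin L$.
By Gaussian elimination, the span has a basis of $t$ elements with distinct leading words and leading coefficients $1$.
We take $\bbJ_k$ to be the set of pairs given by these leading words.
\end{proof}

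\section{\texorpdfstring{Proof of Theorem~\ref{thm:D}}{Proof of Theorem D}}
We modify the basis of words of $\calT$ so that many of its members lie deep in the filtration $F$, and then count the remaining ones.

Put $\bbJ\coloneqq\bigcup_k\bbJ_k$.
A \emph{marked pair} in a word $w=f_{a_1}\cdots f_{a_n}$ is a pair of consecutive positions $(i,i+1)$ with $(a_i,a_{i+1})\in\bbJ$.
Distinct marked pairs are disjoint, because the first index of a marked pair lies in $L$ and the second does not.
Let $m(w)$ be the number of marked pairs, and put $\nu(w)\coloneqq n+2m(w)$.
Let $\widehat{w}\in\calT$ be obtained from $w$ by replacing each marked pair $f_af_b$ with $\rho_{a,b}$.
\begin{lemma}\label{lem:basis}
The elements $\widehat{w}$, where $w$ runs over the words of weight $k$, form a basis of $\calT_k$.
Moreover, $\widehat{w}\in F^{\nu(w)}\calT_k$.
\end{lemma}
\begin{proof}
Every word occurring in $\widehat{w}$ has the same weight and length as $w$.
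The leading word of a product of elements of fixed weights and lengths is the product of their leading words.
Thus $\widehat{w}$ equals $w$ plus a combination of smaller words, which proves the first assertion.

If $w$ has length $n$, then $\widehat{w}$ is a product of $n-2m(w)$ letters and $m(w)$ elements of $\calP$.
Its total value is $n-2m(w)+4m(w)=\nu(w)$.
\end{proof}
\begin{lemma}\label{lem:count}
The number of words $w$ of weight $k$ with $\nu(w)=r$ is $b^L_{k,r}$.
\end{lemma}
\begin{proof}
For a word $w$ of length $n$, we have
\[
Y^{\nu(w)}=Y^n\bigl(1+(Y^2-1)\bigr)^{m(w)}=\sum_{M}Y^n(Y^2-1)^{\#M},
\]
where $M$ runs over the sets of marked pairs of $w$.
Since marked pairs are disjoint, giving $(w,M)$ is the same as giving a finite sequence of blocks, each of which is a single letter $f_a$ or a pair $f_af_b$ with $(a,b)\in\bbJ$.
Let $X$ record the weight.
The blocks of the first kind contribute $OY$ in total, and those of the second kind contribute $S_LY^2(Y^2-1)$.
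Hence
\[
\sum_wX^{\mathrm{weight}(w)}Y^{\nu(w)}=\frac{1}{1-OY-S_LY^2(Y^2-1)},
\]
which is the generating series of the $b^L_{k,r}$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Lemma~\ref{lem:basis}, the quotient $\calT_k/F^{d+1}\calT_k$ is spanned by the classes of the $\widehat{w}$ with $\nu(w)\leq d$.
By Lemma~\ref{lem:count}, there are $\sum_{r=0}^db^L_{k,r}$ of them.
\end{proof}

\section{Proof of main results}
Theorems~\ref{thm:A} and~\ref{thm:B} follow by attaching to each index a rational linear form on $\calT$ that vanishes on a step of the filtration $F$.
We then prove Theorem~\ref{thm:C} by choosing $L$ at random.

\subsection{\texorpdfstring{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}{Proofs of Theorems A and B}}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\Phi$ and $\tau$ be as in Theorem~\ref{thm:real}, and let $u_m\in\calT_m\otimes\bbC$ be attached to $\Phi$ by \eqref{eq:u}.
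Let $\bk$ be an admissible index of weight $k$ and depth at most $d$.
For $0\leq2n\leq k$, define
\[
\theta_{\bk,n}\colon\calT_{k-2n}\longrightarrow\bbQ,\qquad u\longmapsto(-1)^{\dep(\bk)}[\overleftarrow{\sfw(\bk)}](u\cdot\tau_{2n}).
\]
After extending scalars, Theorem~\ref{thm:real} gives
\[
\zeta(\bk)=\sum_n(2\pi i)^{2n}\theta_{\bk,n}(u_{k-2n}).
\]
The elements $u_m$ do not depend on $\bk$.
Therefore $\calD_d\calZ_k$ is a quotient of the $\bbQ$-span of the tuples $(\theta_{\bk,n})_n$.

By Proposition~\ref{prop:depth}, the form $\theta_{\bk,0}$ vanishes on $F^{d+1}\calT_k$.
For $n\geq1$ we have $\tau_{2n}\in\calH^{\geq1}$, so $\theta_{\bk,n}$ vanishes on $F^d\calT_{k-2n}$.
Theorem~\ref{thm:D} now yields
\[
\dim_{\bbQ}\calD_d\calZ_k\leq\sum_{r=0}^db^L_{k,r}+\sum_{1\leq n\leq k/2}\ \sum_{r=0}^{d-1}b^L_{k-2n,r}=\sum_{r=0}^dd^L_{k,r}.\qedhere
\]
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
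For an index $\bk$ of weight $k$ and depth at most $d+1$, define
\[
\eta_{\bk}\colon\calT_k\longrightarrow\bbQ,\qquad u\longmapsto(-1)^{k+\dep(\bk)}[\sfw(\bk)e_1](u\star e_1).
\]
The word $\sfw(\bk)e_1$ begins and ends with $e_1$, so it occurs in no element of $[e_0,\calH]$.
Its depth is at most $d+2$, so it occurs in no element of $\calH^{\geq d+3}$.
By Proposition~\ref{prop:depth}, the form $\eta_{\bk}$ vanishes on $F^{d+1}\calT_k$.
By Theorem~\ref{thm:D}, these forms span a space of dimension at most $\sum_{r=0}^db^L_{k,r}$.

It remains to show that every linear relation among the $\eta_{\bk}$ holds among the $\zeta^{}_{\calA}(\bk)$.
Suppose that $\sum_{\bk}\gamma_{\bk}\eta_{\bk}=0$ with $\gamma_{\bk}\in\bbZ$.
For a prime $p>k+1$, let $u_k\in\calT_k\otimes\bbQ_p$ be attached to $\Phi_p$ by \eqref{eq:u}.
By Theorem~\ref{thm:padic}, each $\eta_{\bk}(u_k)$ lies in $\bbZ_p$ and reduces modulo $p$ to the sum defining $\zeta^{}_{\calA}(\bk)$.
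Evaluating the relation at $u_k$ for all such $p$ gives $\sum_{\bk}\gamma_{\bk}\zeta^{}_{\calA}(\bk)=0$.
\end{proof}

\subsection{\texorpdfstring{The choice of $L$}{The choice of L}}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
For odd $k$ we have $s_k(L)=s_k=0$, so we consider only even $k$.
Put $\delta\coloneqq1-\sqrt{2/3}$, and include each element of $\bbO$ in $L$ independently with probability $\delta$.

For even $k\geq8$, there are $n_k=\lfloor k/4\rfloor-1=3s_k+\mathcal{O}(1)$ pairs $a<b$ in $\bbO$ with $a+b=k$, and they are mutually disjoint.
Hence $p_k(L)$ and $q_k(L)$ are binomial random variables with $n_k$ trials and success probabilities $\delta^2$ and $2\delta(1-\delta)$, respectively.
By Hoeffding's inequality, each differs from its mean by more than $\sqrt{n_k\log k}$ with probability at most $2k^{-2}$.
By the Borel--Cantelli lemma, almost every $L$ satisfies
\begin{align*}
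s_k-p_k(L)&=(1-3\delta^2)s_k+\mathcal{O}\bigl(\sqrt{k\log k}\bigr),\\
q_k(L)&=6\delta(1-\delta)s_k+\mathcal{O}\bigl(\sqrt{k\log k}\bigr).
\end{align*}
The theorem follows because $1-3\delta^2=6\delta(1-\delta)=2\sqrt6-4$.
\end{proof}
\begin{remark}\label{rem:gap}
The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} use $L$ only through Theorem~\ref{thm:D}.
The conjectured upper bounds, for ordinary and finite values alike, would therefore follow from Theorem~\ref{thm:D} with $S$ in place of $S_L$.
No choice of $L$ gives this.
Indeed, $S_L=S$ would force $q_k(L)\geq s_k$ for all $k$, so that $L$ is infinite.
It would also force $p_k(L)=0$ whenever $s_k>0$, which is impossible for infinite $L$.
\end{remark}

\end{document}
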